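# Exact nonuniqueness and its sparsity threshold in equation finding for chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse optimization applied to imperfect records of a chaotic system has been observed to return different equations with similar attractors and similar leading Koopman eigenvalues. We prove an exact form of this nonuniqueness and determine how many terms it requires. Consider a polynomial system in $n$ variables whose attractor has dimension above $n-1$. Among models with $s$ terms, of any degree, that reproduce the motion to a small accuracy $\varepsilon$, the largest weighted coefficient error is $\varepsilon e^{\Theta(s)}$. This growth is attained by models with exactly the Lyapunov exponents and the entire Koopman spectrum of the true system. For the Lorenz system, the low-order terms of such a model can be prescribed freely, subject to a divergence condition and a nonzero constant term. Errors of order one, however, require on the order of $\log(1/\varepsilon)$ terms. Consequently, the sparsest model over all monomials has the correct terms for every missing-data ratio below one, provided that the remaining data are sufficiently accurate and numerous.

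---

An equation inferred from data can serve as a physical law only if it survives a small change in the way the data were taken. Zhai, Lucarini, and Lai [1] recently tested this requirement on chaotic systems. They deleted observations at random, filled the gaps by machine learning, and applied sparse optimization [2,3]. The recovered equations gained terms, lost terms, and changed signs, while their attractors and leading Koopman eigenvalues stayed close to the true ones. Their evidence is numerical, and the agreement is approximate. For instance, their third recovered Lorenz system has divergence $-12.497$ instead of $-41/3$, so its Lyapunov spectrum cannot be the true one. Two questions remain: can very different equations agree exactly, and how accurate must the data be to exclude them?

Earlier theory gives partial answers. It is known that distinct polynomial models can generate the same signal or be related by a change of variables [4,5]. In the other direction, Tran and Ward [6] proved recovery of Lorenz-like systems from corrupted data with a library of fixed degree. Shumaylov *et al.* [7] showed that exact data on an attractor of dimension above $n-1$ determine an analytic vector field. They also proved stability under noise for a fixed library, with library-dependent constants, and for regularized fits in a Hilbert space. The conditioning of a library is governed by its moment matrix [8] and is observed to deteriorate with the degree [9]. To our knowledge, no sharp error bound that is uniform over all polynomial libraries was available. We give one here, and we show that it is attained by models dynamically identical to the true system. Proofs are in the Supplementary Information (SI).

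Let $\dot x=f(x)$ be a polynomial system in $\mathbb R^n$, $n\ge2$, with flow $\varphi_t$ and a compact invariant set $\Lambda$. We assume that some component $f_j$ depends on a variable $x_i$ with $i\ne j$, since otherwise there is no chaos. The number of terms of a polynomial field $g$ is the number of its nonzero coefficients $g_{i,\alpha}$, counted over all components. Coefficient errors are measured in the norm

$$\|g\|_r=\sum_{i,\alpha}|g_{i,\alpha}|\,r^{|\alpha|}.$$

We use one weak and one strong notion of agreement. The field $g$ *$\varepsilon$-tracks* $f$ if, for each $x\in\Lambda$, some solution of $\dot y=g(y)$ stays within $\varepsilon$ of $\varphi_t(x)$ for $0\le t\le1$. It is an *$\varepsilon$-copy* of $f$ if $g=h_*f:=(Dh\,f)\circ h^{-1}$, where $h$ and $h^{-1}$ are polynomial maps and

$$|h(x)-x|\le\varepsilon,\qquad |Dh(x)f(x)-f(x)|\le\varepsilon\qquad(x\in\Lambda).\tag{1}$$

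A copy tracks $f$ for all time. Its attractor $h(\Lambda)$ lies within $\varepsilon$ of $\Lambda$ and has the same dimension, entropy, and Lyapunov exponents. For any invariant measure $\mu$, composition with $h$ is a unitary map from $L^2(h_*\mu)$ to $L^2(\mu)$ that intertwines the Koopman operators and preserves smooth observables. The Koopman spectra and correlation decay rates therefore coincide, with no threshold below which they differ. Moreover, an instrument that reports $h(x)$ in place of $x$ errs by at most $\varepsilon$, and its record obeys $g$ with zero residual.

**Theorem 1.** *Suppose that $\Lambda$ has Hausdorff dimension greater than $n-1$. There are positive constants $r,c,C,A,s_0$, depending only on $f$ and $\Lambda$, such that for all $s\ge s_0$ and $0<\varepsilon\le s^{-A}$:*

*(i) Every polynomial field $g$ with at most $s$ terms, of any degree, that $\varepsilon$-tracks $f$ satisfies $\|g-f\|_r\le\varepsilon e^{Cs}$.*

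*(ii) Infinitely many $\varepsilon$-copies $g$ with at most $s$ terms satisfy $\|g-f\|_r\ge\varepsilon e^{cs}$.*

Thus the least number of terms that allows $\|g-f\|_r\ge1$ is of order $\log(1/\varepsilon)$. This order is the same whether one asks for short forecasts or for equality of the entire Koopman spectrum.

Part (ii) needs no assumption on the dimension. For part (i), the bound $n-1$ cannot be lowered in general. If $\Lambda$ lies in an algebraic hypersurface $q=0$, then $f+qv$ has the same orbits on $\Lambda$ for every vector $v$.

Once enough terms are allowed, the leading terms of a copy carry almost no information.

**Theorem 2.** *Suppose that $\operatorname{div}f$ is constant and $\Lambda\subset\{x_n\ge0\}$. Let $P$ be any polynomial field of degree at most $m$, $m\ge1$, with $\operatorname{div}P=\operatorname{div}f$ and $P(0)\ne0$. For every $\varepsilon>0$, there is an $\varepsilon$-copy of $f$ whose terms of degree at most $m$ are exactly those of $P$. If $\Lambda\subset\{x_n>0\}$ and $f(0)\neq0$, it can be taken to have $(\log1/\varepsilon)^{O(1)}$ terms as $\varepsilon\to0$.*

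The divergence condition is necessary, because $h$ has constant Jacobian. The condition $P(0)\neq0$ cannot simply be dropped, because copies preserve the eigenvalues at equilibria.

The classical Lorenz system, $\dot x=10(y-x)$, $\dot y=28x-y-xz$, $\dot z=xy-\frac83z$, illustrates both theorems. It has a singular-hyperbolic attractor [10], whose physical measure has local dimension $2+\lambda_+/|\lambda_-|>2$ almost everywhere [11, Sec. 6]. Here $\lambda_\pm$ are the nonzero Lyapunov exponents. Hence Theorem 1 applies. The divergence is constant, and $u=x^2-20z$ obeys $\dot u=-\frac83u-\frac{52}3x^2$, so $z\ge x^2/20$ on the attractor. Hence Theorem 2 applies as well.

For an explicit copy, take $h=(x+\chi(z+\zeta)y,\;y,\;z+\zeta)$. Here $\zeta>0$ is small, and $\chi$ is the polynomial in Eq. (S4) with $m=2$, which equals $1+O(t^3)$ at $t=0$ but is tiny on the shifted attractor. Up to changes of size $O(\zeta)$ in the coefficients, the terms of degree at most two are

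$$\dot x=18x-9y-xz+yz,\qquad \dot y=28x-29y-xz+yz,\qquad \dot z=xy-y^2-\tfrac83z .$$

Both signs in the first equation are reversed and four new quadratic terms appear. The full model nevertheless has exactly the Lyapunov and Koopman spectra of the Lorenz system.

We next turn to finite records with missing data. Let $\mu$ be a probability measure on $\Lambda$ such that

$$\liminf_{\rho\to0}\frac{\log\mu(B(x,\rho))}{\log\rho}>n-1\quad\text{for $\mu$-almost every }x.\tag{2}$$

Let $x_1,x_2,\ldots\in\Lambda$ be samples whose empirical distribution converges weakly to $\mu$. For the Lorenz flow, which is mixing [12], this holds for $\mu$-almost every initial state and any fixed sampling interval. A record $(y_k,v_k)$ is a measured or reconstructed value of $(x_k,f(x_k))$.

**Theorem 3.** *Fix $\theta\in(0,1]$. There are positive constants $r,C,A$ such that the following holds for each $s\ge2$, all $N\ge N_0(s)$, and all $0<\varepsilon\le s^{-A}$. Let $g$ have at most $s$ terms, of any degree, and suppose that*

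$$|y_k-x_k|\le\varepsilon,\qquad|v_k-f(x_k)|\le\varepsilon,\qquad|v_k-g(y_k)|\le\varepsilon$$

*for at least $\theta N$ indices $k\le N$. Then $\|g-f\|_r\le\varepsilon e^{Cs}$.*

The other records may be absent or arbitrarily wrong, and their positions in the series may depend on the state. Let $L$ be a Lipschitz constant of $f$ on a ball containing the unit neighborhood of $\Lambda$.

**Corollary.** *Fix $\theta\in(0,1]$, let $N$ be sufficiently large, and let $\tau>0$ be sufficiently small. Suppose that at least $\theta N$ records are retained, each with position and velocity errors at most $\tau/(1+L)$. Among all polynomial fields with residuals at most $\tau$ on these records, any field with the fewest terms has exactly the terms of $f$, with the correct signs and with coefficient errors $O(\tau)$.*

Indeed, $f$ itself has residuals at most $\tau$, so a sparsest field $g$ has no more terms than $f$. Theorem 3 gives $\|g-f\|_r=O(\tau)$. For small $\tau$, every term of $f$ must then occur in $g$ with its sign, which leaves no room for another term. For the Lorenz system, the seven true terms are selected out of infinitely many candidates at any missing-data ratio below one.

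Why does the degree play no role? The reason is that a polynomial with few terms extrapolates toward the origin no worse than a polynomial of low degree. The following inequality makes this effective for scattered points near a fractal set.

**Proposition.** *Let $\mu$ be a compactly supported probability measure satisfying (2), and let $\theta\in(0,1]$. There are positive constants $r,C,A$ with the following property. If $s\ge2$, $p$ is a real polynomial with at most $s$ terms, and $E\subset\mathbb R^n$ satisfies $\mu\{x:\operatorname{dist}(x,E)<s^{-A}\}\ge\theta$, then*

$$\|p\|_r\le C^s\sup_E|p| .\tag{3}$$

This is a relative of the Turán–Nazarov inequality [13] and its versions for discrete sets [14,15], whose constants grow with the degree. Degree-free extrapolation in one variable, from sets of positive length, is due to Borwein and Erdélyi [16]. Our proof combines that idea with the covering strategy of Friedland and Yomdin [14] and the classical slicing of measures by lines [17]. The proof of Theorem 2 is a real, quantitative adaptation of jet interpolation by shears [18,19].

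In summary, the nonuniqueness reported in Ref. [1] has an exact counterpart that no comparison of Lyapunov exponents or Koopman spectra can detect. Its onset is controlled by the number of terms, with a threshold of order $\log(1/\varepsilon)$. Below the threshold, the equations are recovered independently of the measurement procedure.

The results have limits. We have not evaluated the constants, so we do not predict the error level at which the computations of Ref. [1] would become reliable. The Corollary concerns the true sparsest fit, which a thresholding algorithm may miss, and it requires accurate velocities at the retained samples. Finally, the threshold in Theorem 1 refers to the whole norm $\|\cdot\|_r$. For changing one specified coefficient, the lower bound $c\log(1/\varepsilon)$ still holds. We show that it is attained by tracking models when $\Lambda\subset\{x_n>0\}$ (Sec. IV B of SI), but we leave its sharpness open for the Lorenz attractor, which contains the origin.

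---

# Supplementary Information

The constants $c,C>0$ may change from line to line. They never depend on $s$, $\varepsilon$, $N$, or the polynomial being estimated.

## I. TWO LEMMAS ON SPARSE SUMS

We use three standard facts about the logarithmic capacity $\gamma$ of a compact set $S\subset\mathbb R$ [20, Ch. 5]:

- A monic polynomial of degree $k$ has maximum modulus at least $\gamma^k$ on $S$.
- The capacity is at least one quarter of the length of $S$.
- If a probability measure $\sigma$ on $S$ has $\iint\log\frac1{|t-t'|}\,d\sigma\,d\sigma\le I$, then $\gamma\ge e^{-I}$.

**Lemma 1.** *Let $S\subset[-b,b]$ be compact with capacity $\gamma>0$, and put $M=s(2b/\gamma)^{s-1}$.*

*(a) If $S\subset(0,b]$ and $p$ is a complex polynomial with at most $s$ terms, then $|p(z)|\le M\max_S|p|$ for all complex $z$ with $|z|\le\min S$.*

*(b) If $F(t)=\sum_{k=1}^sc_ke^{\lambda_kt}$ with all $\lambda_k\ge0$, then $|F(t)|\le M\max_S|F|$ for $-b\le t\le\min S$.*

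*Proof.* Choose $t_1,\dots,t_s\in S$ maximizing $\prod_{i<j}|t_i-t_j|$. Then $t_j$ maximizes $\prod_{i\ne j}|t-t_i|$ over $t\in S$, so $\prod_{i\ne j}|t_j-t_i|\ge\gamma^{s-1}$. The Lagrange polynomials $\ell_j(z)=\prod_{i\ne j}(z-t_i)/(t_j-t_i)$ therefore satisfy $\sum_j|\ell_j(z)|\le M$ for $|z|\le b$.

For (a), let $a_1<\dots<a_s$ be nonnegative integers that include the exponents of $p$. The determinant $\det(t_j^{a_k})$ is the Vandermonde determinant times a Schur polynomial $\Sigma(t_1,\dots,t_s)$, which is nonzero and has nonnegative coefficients. Cramer's rule gives

$$p(z)=\sum_jp(t_j)\,\ell_j(z)\,\frac{\Sigma(t_1,\dots,t_{j-1},z,t_{j+1},\dots,t_s)}{\Sigma(t_1,\dots,t_s)} .$$

Since $|z|\le t_j$, each ratio has modulus at most one. Hence

$$|p(z)|\le\sum_j|p(t_j)|\,|\ell_j(z)|,\tag{S1}$$

which proves (a). Inequality (S1) holds for any distinct positive nodes of size at least $|z|$.

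For (b), apply (S1) to $\sum_kc_kz^{\lfloor q\lambda_k\rfloor}$ with nodes $e^{t_j/q}$ and $z=e^{t/q}$. Letting $q\to\infty$ gives $|F(t)|\le\sum_j|F(t_j)|\,|\ell_j(t)|$. ∎

The next lemma uses Rolle's theorem in the manner of Thom's lemma.

**Lemma 2.** *Let $F(u)=\sum_{k=1}^tc_ke^{\alpha_k\cdot u}$ be real and not identically zero. Divide an axis-parallel cube in $\mathbb R^n$ into $K^n$ equal closed cubes. At most $n2^nt^{n+1}(K+1)^{n-1}$ of them contain a zero of $F$.*

*Proof.* For $J\in\{0,\dots,t\}^n$, put

$$F_J=\prod_{i=1}^n\prod_{k=1}^{J_i}(\partial_i-\alpha_{k,i})\,F .$$

Each $F_J$ has at most $t$ terms, and $F_J\equiv0$ if some $J_i=t$. Signs below take values in $\{-1,0,1\}$.

Suppose that every $F_J$ has equal signs at the two ends of a segment parallel to $e_i$. We claim that every $F_J$ has constant sign on the segment, and use downward induction on $J_i$. With $a=\alpha_{J_i+1,i}$,

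$$\partial_i\big(e^{-au_i}F_J\big)=e^{-au_i}F_{J+e_i}.$$

If $F_{J+e_i}$ has constant sign, then $e^{-au_i}F_J$ is monotone. Its sign is then constant, because it agrees at the two ends. This proves the claim.

Apply the claim in the directions $e_1,\dots,e_n$ in turn. If each $F_J$ has one sign at all vertices of a small cube, it follows that each $F_J$ has constant sign on that cube. The analytic function $F$ cannot vanish on a whole cube. So a cube containing a zero of $F$ has an edge at whose ends some $F_J$ has different signs.

On a grid line, $F_J$ either vanishes identically or has at most $t-1$ zeros, by Descartes' rule. It therefore has different end signs on at most $2(t-1)$ edges of that line. There are at most $t^n$ nonzero functions $F_J$ and $n(K+1)^{n-1}$ grid lines, and each edge belongs to at most $2^{n-1}$ cubes. Multiplying these numbers gives the bound. ∎

## II. PROOF OF THE PROPOSITION

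Fix any $\eta>\sup_E|p|$. It suffices to prove $\|p\|_r\le C^s\eta$.

*Step 1: Logarithmic coordinates.* By (2), the sets

$$X_j=\{x:\mu(B(x,\rho))\le j\rho^{\,n-1+1/j}\text{ for all }0<\rho\le1\}$$

increase to a set of full measure. Choose $j$ with $\mu(X_j)\ge1-\theta/4$ and put $D=n-1+1/j$. The restriction of $\mu$ to $X_j$ gives mass at most $C\rho^D$ to every ball of radius $\rho$. In particular, it vanishes on hyperplanes. Hence, for some integer $R$, its part in $\{e^{-R}\le|x_i|\le e^R\text{ for all }i\}$ has mass at least $1-\theta/2$. These choices do not depend on $p$ or $E$.

In some orthant, this part gives mass at least $\theta_1=2^{-n-1}\theta$ to the $s^{-A}$-neighborhood of $E$. Reflections preserve $\|p\|_r$ and the number of terms, so we may assume that it is the positive orthant. Put $u_i=\log x_i$ and $F(u)=p(e^{u_1},\dots,e^{u_n})$. We obtain a measure $\nu$ on $[-R,R]^n$ with

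$$\nu(B(u,\rho))\le C\rho^D .\tag{S2}$$

If $2^{-A}\le e^{-R}/2$, the points at distance less than $2e^Rs^{-A}$ from $\{|F|<\eta\}$ have $\nu$-mass at least $\theta_1$.

*Step 2: From scattered points to whole cubes.* Divide $[-R-2,R+2]^n$ into cubes of side $1/K$. Apply Lemma 2 to $F-\eta$ and $F+\eta$. Neither vanishes identically, since $|F|<\eta$ somewhere. At most $Cs^{n+1}K^{n-1}$ cubes therefore meet $\{|F|=\eta\}$.

Discard these cubes and all cubes touching them. By (S2), the discarded mass is at most $Cs^{n+1}K^{n-1-D}$. This is at most $\theta_1/2$ if $K=s^{A_1}$ for a sufficiently large integer $A_1$. Now fix $A$ so that $2e^Rs^{-A}\le1/K$ for all $s\ge2$.

Consider a remaining cube that meets $[-R,R]^n$ and contains a point at distance less than $1/K$ from $\{|F|<\eta\}$. Together with its neighbors, it forms a connected set that meets $\{|F|<\eta\}$ and avoids $\{|F|=\eta\}$. Thus $|F|<\eta$ on the cube. The union $W$ of all such cubes has $\nu(W)\ge\theta_1/2$ and lies in the ball of radius $b=\sqrt n(R+1)$ about the origin.

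Spread the $\nu$-mass of each of these cubes uniformly over that cube, obtaining a density $\psi$ on $W$. It still satisfies (S2), with a larger constant. For $\rho\ge1/K$, this is because mass has moved by at most $\sqrt n/K$. For $\rho<1/K$, it follows from $\psi\le CK^{n-D}$ and $D\le n$. With $\kappa=(D-n+1)/2$, summation over dyadic shells gives

$$I:=\iint\frac{\psi(u)\psi(v)}{|u-v|^{\,n-1+\kappa}}\,du\,dv\le C .$$

*Step 3: Extrapolation along lines.* For a unit vector $\omega$ and $w\in\omega^\perp$, define the mass and energy of a slice by

$$a(w)=\int\psi(w+t\omega)\,dt,\qquad e(w)=\iint\frac{\psi(w+t\omega)\,\psi(w+t'\omega)}{|t-t'|^\kappa}\,dt\,dt' .$$

Polar coordinates give $\int_{S^{n-1}}\int_{\omega^\perp}e(w)\,dw\,d\omega=2I$. We can therefore choose $\omega$ with all components positive and $\int e\,dw\le C_1$, where $C_1$ depends only on $\mu$ and $\theta$.

Let $V_b$ be the volume of the $(n-1)$-dimensional ball of radius $b$, and set

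$$Z=\Big\{w:\ a(w)\ge\frac{\theta_1}{8V_b},\quad e(w)\le\frac{8C_1}{\theta_1}\,a(w)\Big\}.$$

We have $\int a\,dw\ge\theta_1/2$, and the failure of either condition accounts for at most $\theta_1/8$ of this integral. Thus $\int_Za\,dw\ge\theta_1/4$. Since $a^2\le(2b)^\kappa e$, we have $a\le C$ on $Z$. Hence $Z$ has $(n-1)$-dimensional volume at least $c$.

For $w\in Z$, the probability density $\psi(w+t\omega)/a(w)$ has $\kappa$-energy $e/a^2\le C$. By Jensen's inequality, its logarithmic energy is at most $\kappa^{-1}\log C$. The compact set $S_w=\{t:w+t\omega\in W\}\subset[-b,b]$ thus has capacity at least $c$.

The function $t\mapsto F(w+t\omega)$ is a sum of at most $s$ exponentials with exponents $\alpha\cdot\omega\ge0$, and it is bounded by $\eta$ on $S_w$. Lemma 1(b), with $b+1$ in place of $b$, gives

$$|F(w+t\omega)|\le C^s\eta\qquad(w\in Z,\ -b-1\le t\le-b).$$

These points fill a set of volume at least $c$ in the ball of radius $2b+1$. Put $r=e^{-2b-1}$ and return to the variables $x$. We conclude that $|p|\le C^s\eta$ on a compact subset of $[r,1/r]^n$ of volume at least $c$.

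*Step 4: Extrapolation to the coefficients.* Suppose that a complex polynomial $q$ with at most $s$ terms is bounded by one on a compact set $G\subset[r,1/r]^n$ of volume at least $v>0$. We claim that $|q|\le C(n,r,v)^s$ on the polydisc $|z_i|\le r$.

For $n=1$, this is Lemma 1(a). For $n>1$, consider the points $x'\in\mathbb R^{n-1}$ over which the fiber of $G$ has length at least $vr^{n-1}/2$. They form a compact set $G'$ of volume at least $vr/2$. Lemma 1(a) gives $|q(x',z_n)|\le C^s$ for $x'\in G'$ and $|z_n|\le r$. For fixed $z_n$, the polynomial $q(\cdot,z_n)$ has at most $s$ terms, so induction proves the claim.

By Step 3, it follows that $|p|\le C^s\eta$ on the polydisc. Cauchy's estimate gives $|p_\alpha|r^{|\alpha|}\le C^s\eta$ for every coefficient. Summing over at most $s$ coefficients proves (3). ∎

## III. BOUNDS ON THE COEFFICIENT ERROR

Let $f$ have $s_f$ terms, and let $V\ge1$ bound $|f|$ on $\Lambda$. Each component $p=g_i-f_i$ has at most $s'=s+s_f$ terms. In both proofs below, put $\delta=(s')^{-A_0}$, where $A_0$ is the exponent supplied by the Proposition. Choose $A$ so that $s^{-A}<\delta/2$ for all $s\ge2$. Then $\varepsilon<\delta/2$.

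### A. Proof of Theorem 1(i)

By Frostman's lemma [17, Thm. 8.8], $\Lambda$ carries a probability measure satisfying (2). We use the Proposition for this measure with $\theta=1$.

Put $T=\delta/(2V)\le1$. Given $x\in\Lambda$, let $y(t)$ be a solution that tracks $x(t)=\varphi_t(x)$. Then

$$\int_0^Tp(y(t))\,dt=\big[y_i(t)-x_i(t)\big]_0^T-\int_0^T\big[f_i(y(t))-f_i(x(t))\big]\,dt .$$

The right side has modulus at most $(2+LT)\varepsilon$. By the mean value theorem, $|p(y(t_*))|\le(2/T+L)\varepsilon$ for some $t_*\in[0,T]$. Also, $|y(t_*)-x|\le\varepsilon+VT<\delta$.

Let $E$ consist of these points $y(t_*)$ as $x$ ranges over $\Lambda$. Its $\delta$-neighborhood contains $\Lambda$, so

$$\|p\|_r\le C^{s'}(2/T+L)\,\varepsilon .$$

Since $1/T$ is bounded by a power of $s$, summing over the components gives $\|g-f\|_r\le\varepsilon e^{Cs}$. ∎

### B. Proof of Theorem 3

We use the Proposition with $\theta/2$. Cover $\Lambda$ by finitely many disjoint half-open cubes $Q$ of diameter less than $\delta/2$. Their boundaries have $\mu$-measure zero, by Step 1 of Sec. II. Hence the empirical measure $\mu_N$ satisfies

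$$\sum_Q|\mu_N(Q)-\mu(Q)|\le\theta/2\qquad\text{for }N\ge N_0(s).$$

Let $E$ consist of the points $y_k$ whose indices satisfy the three inequalities of the theorem. The cubes containing the corresponding $x_k$ have $\mu_N$-mass at least $\theta$, and so $\mu$-mass at least $\theta/2$. Every point of these cubes lies at distance less than $\delta$ from $E$. On $E$,

$$|g(y_k)-f(y_k)|\le|g(y_k)-v_k|+|v_k-f(x_k)|+|f(x_k)-f(y_k)|\le(2+L)\varepsilon .$$

Applying (3) to each component of $g-f$ completes the proof. ∎

## IV. CONSTRUCTION OF EXACT COPIES

### A. Proof of Theorem 1(ii)

Let $d=\deg f$, and choose $i\ne j$ with $\partial_if_j\not\equiv0$. Take $R\ge\max(V,\max_\Lambda|x|)$. With $T_k$ the Chebyshev polynomial and $a\in[0,1]$, set

$$q(t)=a\varepsilon k^{-2}T_k(t/R),\qquad h(x)=x+q(x_j)e_i .$$

The inverse of $h$ is $x\mapsto x-q(x_j)e_i$. On $[-1,1]$ we have $|T_k|\le1$ and $|T_k'|\le k^2$, so (1) holds. The resulting copy is

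$$g(y)=f\big(y-q(y_j)e_i\big)+q'(y_j)\,f_j\big(y-q(y_j)e_i\big)\,e_i .\tag{S3}$$

Its degree is less than $(d+1)k$ in $y_j$ and at most $d$ in each other variable. It therefore has at most $n(d+1)^nk$ terms. Take $k=\lfloor s/[n(d+1)^n]\rfloor$.

Fix a point $z$ of the polydisc $|z_1|,\dots,|z_n|\le r$ with $z_j\notin\mathbb R$ and $\partial_if_j(z)\ne0$. Write $z_j/R=(\xi+\xi^{-1})/2$ with $|\xi|=\beta>1$. Then $|T_k(z_j/R)|\ge(\beta^k-\beta^{-k})/2$.

By (S3), $Q(a)=g_j(z)-f_j(z)$ is a polynomial in $a$ of degree at most $d$, with

$$Q'(0)=-\varepsilon k^{-2}T_k(z_j/R)\,\partial_if_j(z)\ne0 .$$

Markov's inequality gives $\max_{[0,1]}|Q|\ge|Q'(0)|/(2d^2)$. So, for all $a$ in some interval,

$$\|g-f\|_r\ge|Q(a)|\ge c\,\varepsilon k^{-2}(\beta^k-\beta^{-k}).$$

For $s\ge s_0$, the right side is at least $\varepsilon e^{cs}$, with a smaller $c$. Since $Q$ is not constant, these values of $a$ give infinitely many different fields. ∎

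### B. Proof of Theorem 2

Choose $x^0$ with $|x^0|\le\varepsilon/2$, $x^0_n<0$, and $f(x^0)\ne0$, and translate it to the origin. After replacing $\varepsilon$ by $\varepsilon/2$, we may assume that $\Lambda\subset\{x_n>0\}$ and $f(0)\ne0$. If these conditions already hold, no translation is made.

*Step 1: A local conjugacy.* Let $\lambda=\operatorname{div}f$. Choose a linear map $\sigma:\mathbb R^{n-1}\to\mathbb R^n$ with $\det(f(0),\sigma)=1$. By Liouville's formula, the flow-box chart $\Phi_f(t,w)=\varphi_t(\sigma w)$ has Jacobian $e^{\lambda t}J(w)$, with $J(0)=1$. Replacing the coordinate $w_1$ by $\int_0^{w_1}J\,dw_1$ makes $J\equiv1$.

Construct $\Phi_P$ in the same way. Since $\operatorname{div}P=\lambda$, the analytic map $H=\Phi_P\circ\Phi_f^{-1}$ satisfies $H(0)=0$, $\det DH=1$, and $H_*f=P$ near the origin.

*Step 2: Matching $H$ by shears.* The linear forms that are positive on $\Lambda$ make up a nonempty open set $\mathcal C$. Call the map $x\mapsto x+\ell(x)^jv$ *admissible* if $\ell\in\mathcal C$, $\ell(v)=0$, and $j\ge1$. We show that a finite composition $S$ of admissible maps agrees with $H$ through order $m+1$ at the origin.

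Choose a basis $\ell_1,\dots,\ell_n$ in $\mathcal C$, with dual basis $v_1,\dots,v_n$. The elementary maps $x+t\ell_a(x)v_b$, $a\ne b$, generate $SL_n(\mathbb R)$. This settles order one.

Suppose now that $H\circ S^{-1}=\mathrm{id}+U+O(|x|^{j+1})$, with $U$ homogeneous of degree $j\ge2$. The Jacobian equals one, so $\operatorname{div}U=0$. Euler's identity then gives

$$U=\sum_{a<b}\big(\partial_b\psi_{ab}\,e_a-\partial_a\psi_{ab}\,e_b\big),\qquad\psi_{ab}=\frac{x_bU_a-x_aU_b}{n+j-1}.$$

Because $\mathcal C$ is open, the powers $\ell^{j+1}$ with $\ell\in\mathcal C$ span the homogeneous polynomials of degree $j+1$. Expanding each $\psi_{ab}$ in these powers writes $U$ as a finite sum of fields $\ell^jv$ with $\ell\in\mathcal C$ and $\ell(v)=0$. The composition $S'$ of the corresponding admissible maps equals $\mathrm{id}+U+O(|x|^{j+1})$. Thus $S'\circ S$ agrees with $H$ through order $j$, which completes the induction.

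*Step 3: Making the shears small on the attractor.* Only finitely many forms $\ell$ occur in $S$. On a compact neighborhood of $\Lambda$, they all take values in some interval $[a,b]$ with $0<a<b$. Define

$$\chi_k(t)=1-\big[1-(1-t/b)^k\big]^{m+1}.\tag{S4}$$

At the origin, $\chi_k(t)=1+O(t^{m+1})$. On $[a,b]$, both $\chi_k$ and $\chi_k'$ are $O(e^{-ck})$.

Replace each factor $x+\ell^jv$ of $S$ by $x+\chi_k(\ell)\ell^jv$, and call the new composition $h$. Each factor has a polynomial inverse, obtained by changing $v$ to $-v$, and its Taylor expansion is unchanged through order $m+1$. Hence $h_*f$ agrees with $H_*f=P$ through order $m$.

On the chosen neighborhood, each factor is within $O(e^{-ck})$ of the identity in the $C^1$ norm. So (1) holds for large $k$. When no translation was made, the number $M$ of factors is independent of $\varepsilon$, and $k=O(\log1/\varepsilon)$ suffices. Then $h$ and $h^{-1}$ have degree $O(k^M)$, and $h_*f$ has $(\log1/\varepsilon)^{O(1)}$ terms. ∎

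If only tracking is required and $\Lambda\subset\{x_n>0\}$, no condition on the divergence or on $P(0)$ is needed. Choose $[a,b]$ to contain the values of $x_n$ near $\Lambda$. For any $P$ of degree at most $m$, the field

$$g=f+\chi_k(x_n)(P-f)$$

has $O(k)$ terms and agrees with $P$ through order $m$. It differs from $f$ by $O(e^{-ck})$ near $\Lambda$. By Gronwall's inequality, it $\varepsilon$-tracks $f$ with $k=O(\log1/\varepsilon)$. If $\Lambda$ also has dimension above $n-1$, Theorem 1(i) gives the matching lower bound. Deleting a given term of $f$, or reversing its sign, then requires $\Theta(\log1/\varepsilon)$ terms.
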